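\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thq}[lm]{Theorem}
\newtheorem{co}[lm]{Corollary}
\newtheorem*{thA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[lm]{Remark}
\newtheorem{df}[lm]{Definition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EL}{EL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\mathrm{i}}

\title{Kazhdan Constants for $\SL_n(\Z)$ from a Sum of Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that for every $n\geq 3$ the Kazhdan
constant of $\SL_n(\Z)$ with respect to the elementary matrices is at least
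$[18\sqrt{n+3}\,]^{-1}$. This contains Kassabov's bound
$[42\sqrt n+860]^{-1}$. The proof squares a sum of projections, one for each
elementary subgroup. It uses no bounded generation, no induction on $n$ and no
computer calculation.
\end{abstract}

\section{Introduction}

Kazhdan~\cite{Kazhdan} derived property $T$ for $\SL_n(\Z)$, $n\geq3$, from
property $T$ for $\SL_n(\R)$. Applications to expanders and to the product
replacement algorithm~\cite{LubPak} need an explicit constant, which that
argument does not supply. After partial results of Burger~\cite{Burger},
Shalom~\cite{Shalom} obtained a constant of order $n^{-2}$, using the bounded
generation theorem of Carter and Keller~\cite{CK}. Kassabov~\cite{Kas} then
found the correct order, $n^{-1/2}$.

Two other routes to this order are known. Ershov and Jaikin-Zapirain~\cite{EJ}
replace bounded generation by a spectral criterion for graphs of groups, which
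they combine with Kassabov's relative property $T$ estimates in rank $n$. Kaluba,
Kielak and Nowak~\cite{KKN} reduce the problem to a sum of squares decomposition
found by computer (see also~\cite{Nitsche}). Their numerical constants are better
than ours. There are also softer proofs of property $T$ for these groups, by
Mimura~\cite{Mimura} and, for large $n$, by Sauer and Schesler~\cite{SS}, but they
give no constants.

The aim of this paper is a simpler proof of Kassabov's theorem. It rests on two
short estimates, each involving only three indices. We assume nothing beyond the
spectral theorem and the fact that elementary matrices generate $\SL_n(\Z)$.

Section~\ref{sec:main} states the result and explains the idea and its sources,
and section~\ref{sec:app} records some consequences. The two estimates are proved
in sections~\ref{sec:rel} and~\ref{sec:heis}, and section~\ref{sec:proof}
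combines them. The last section concerns other rings.

\section{Main Result}
\label{sec:main}

All representations are unitary, and we write $gv$ for the action of $g$ on $v$.

\begin{df}
Let $S$ be a finite generating set of a group $G$. The Kazhdan constant
$\K(G,S)$ is the infimum of $\max_{g\in S}\|gv-v\|$ over all unit vectors $v$ in
all representations of $G$ without nonzero invariant vectors.
\end{df}

For $i\neq j$ let $e_{ij}$ be the elementary matrix with $1$ in position $(i,j)$,
and let $E_n=\{e_{ij}^{\pm1}\}$. With the convention $[g,h]=ghg^{-1}h^{-1}$,
$$
[e_{ij},e_{jk}]=e_{ik}\ \text{ if } i\neq k,\qquad
[e_{ij},e_{kl}]=1\ \text{ if } j\neq k \text{ and } i\neq l .
$$

\begin{thA}
For every $n\geq3$,
$$
\K(\SL_n(\Z),E_n)\geq \frac{1}{18\sqrt{n+3}} .
$$
The same bound holds for $\SL_n(\F_p)$, for every prime $p$.
\end{thA}

Since $18\sqrt{n+3}\leq18\sqrt n+18$, this implies Theorems A, A$'$ and A$''$
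of~\cite{Kas}, whose bounds are $(64\sqrt n+2850)^{-1}$ and
$(42\sqrt n+860)^{-1}$ over $\Z$, and $(31\sqrt n+700)^{-1}$ over $\F_p$.
The order of magnitude is sharp by an example of \.Zuk (see~\cite{Shalom}). In
$\ell^2(\Z^n\setminus\{0\})$, the normalized indicator function of the standard
basis is moved a distance $\sqrt{2/n}$ by each element of $E_n$.

Kassabov's proof first establishes relative property $T$ for the parabolic
subgroups $(\SL_p\times\SL_q)\ltimes\Z^{pq}$. It then factors an arbitrary matrix,
using Dirichlet's theorem on primes, and solves a recursion in $n$ whose base case
comes from bounded generation. None of these steps is needed here.

For a unitary operator $g$ on $\HH$, let $\HH^g$ be its space of fixed vectors and
let $Q_g$ be the orthogonal projection onto $(\HH^g)^\perp$. Thus $\|Q_gv\|$ is the
distance from $v$ to $\HH^g$. If $g$ and $h$ commute, then so do the projections
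$Q_g$ and $Q_h$, and hence $Q_gQ_h\geq0$. In a representation of $\SL_n(\Z)$ put
$$
Q_{ij}=Q_{e_{ij}},\qquad \Delta=\sum_{i\neq j}Q_{ij}.
$$
We bound $\la\Delta v,v\ra$ from both sides. If $E_n$ moves the unit vector $v$ by
at most $\epsilon$, then each of the $n(n-1)$ summands is at most $25\epsilon^2$.
If there are no invariant vectors, then expanding $\Delta^2$ shows that $\Delta$
is bounded below by a constant times $n-2$. So $\epsilon^2$ is at least of
order $1/n$.

The ingredients have the following sources. The upper bound is the relative
property $T$ of $\SL_2(\Z)\ltimes\Z^2$, and our proof is a streamlined form of the
torus argument in~\cite{Burger,Shalom,Kas}. Squaring a sum of projections to find
a spectral gap is standard for spin systems~\cite{Knabe}. The way we sort the
terms of the square is taken from~\cite{KKN}, and their grouping by Heisenberg
subgroups appears in Ozawa's paper~\cite{Ozawa}. The bound $1/\sqrt2$ for fixed
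vectors in a Heisenberg group is due to Ershov and
Jaikin-Zapirain~\cite[Section~4]{EJ}, and an averaging argument like ours for it
is also used in~\cite{Ozawa}.

The point that appears to be new is the use of $Q_{ij}$ in this expansion, where
\cite{KKN} and~\cite{Ozawa} use $2-e_{ij}-e_{ij}^{-1}$. With their choice the
noncommuting terms require a computer, or estimates for almost Mathieu operators
and large $n$. With projections, these terms form a perfect square.

\section{Applications}
\label{sec:app}

We recall two of the consequences discussed in~\cite{Kas}, with the present
constant.

\subsection{Spectral gap}

\begin{co}
\label{gap}
Let $n\geq3$. In every representation $\HH$ of $\SL_n(\Z)$ without nonzero
invariant vectors,
$$
1-\frac1{|E_n|}\sum_{g\in E_n}g\ \geq\ \frac1{648(n+3)} .
$$
\end{co}

\begin{proof}
We symmetrize, as in~\cite{PakZuk}. Let $L$ be the operator on the left and let
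$v\in\HH$ be a unit vector. Form the direct sum of the $n!$ twists of $\HH$ by
permutations of the indices. It has no nonzero invariant vectors, and every element
of $E_n$ moves its unit vector $(v,\dots,v)/\sqrt{n!}$ by the same distance $d$,
where
$$
d^2=\frac1{|E_n|}\sum_{g\in E_n}\|gv-v\|^2=2\la Lv,v\ra .
$$
Theorem A gives $d^2\geq1/(324(n+3))$.
\end{proof}

\subsection{Mixing time of random walks on $\SL_n(\F_p)$}

A lazy symmetric random walk with spectral gap $\beta$ on a finite group $G$ mixes
in $O(\beta^{-1}\log|G|)$ steps. By Corollary~\ref{gap}, the lazy walk on
$\SL_n(\F_p)$ driven by $E_n$ mixes in $O(n^3\log p)$ steps.

\section{Relative Kazhdan constant for $\SL_2(\Z)\ltimes\Z^2$}
\label{sec:rel}

\begin{lm}
\label{rel}
Let $\HH$ be a representation of $\SL_n(\Z)$, $n\geq3$, and let $v\in\HH$ satisfy
$\|gv-v\|\leq\epsilon$ for all $g\in E_n$. Then $\|Q_{ij}v\|\leq5\epsilon$ for all
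$i\neq j$.
\end{lm}

\begin{proof}
By symmetry take $(i,j)=(1,2)$. Put $x=e_{12}$, $z=e_{13}$, $a=e_{23}$ and
$b=e_{32}$. Let $P$ be the joint spectral measure of the commuting operators $x$
and $z$ on $\T^2=\R^2/\Z^2$, so that
$$
x=\int e^{2\pi\ii s}\,dP(s,t),\qquad z=\int e^{2\pi\ii t}\,dP(s,t).
$$
Set $\mu(B)=\|P(B)v\|^2$ and $m^2=\mu(\T^2\setminus\{0\})$, with $m\geq0$. The
vector $P(\{0\})v$ is fixed by $x$ and lies at distance $m$ from $v$, so it is
enough to show $m\leq5\epsilon$. We use coordinates $s,t\in[-1/2,1/2)$ and consider
the punctured diamond
$$
D=\{(s,t)\mid 0<|s|+|t|<1/2\}.
$$

If $|s|+|t|\geq1/2$, then $\cos2\pi s+\cos2\pi t\leq0$. Therefore
$$
2\epsilon^2\geq\|xv-v\|^2+\|zv-v\|^2
=\int(4-2\cos2\pi s-2\cos2\pi t)\,d\mu\geq4\bigl(m^2-\mu(D)\bigr),
$$
that is,
\begin{equation}
\label{eq:lower}
2\mu(D)\geq2m^2-\epsilon^2 .
\end{equation}

Let $a$ and $b$ act on $\T^2$ by $a(s,t)=(s+t,t)$ and $b(s,t)=(s,s+t)$. We have
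$a^{-1}xa=xz$ and $b^{-1}zb=xz$, while $a$ commutes with $z$ and $b$ with $x$. By
uniqueness of the spectral measure, $gP(B)=P(gB)g$ for $g=a^{\pm1},b^{\pm1}$ and
every Borel set $B$. Hence
\begin{equation}
\label{eq:move}
\sqrt{\mu(B)}=\|P(gB)gv\|\leq\sqrt{\mu(gB)}+\epsilon .
\end{equation}

Split $D$ into $D_+$ and $D_-$ according to whether the slope $t/s$ is nonnegative
or negative, where $s=0$ counts as slope $-\infty$. The four sets
$$
b^{-1}D_-,\qquad a^{-1}D_-,\qquad aD_+,\qquad bD_+
$$
lie in $(-1/2,1/2)^2\setminus\{0\}$, and their slopes lie respectively in
$$
[-\infty,-1),\qquad[-1,0),\qquad[0,1),\qquad[1,\infty).
$$
So they are disjoint in $\T^2$, and their total measure is at most $m^2$.
Apply~\eqref{eq:move} to the four corresponding pairs $(g,B)$. The triangle
inequality in $\R^4$ gives
$$
\sqrt{2\mu(D)}=\sqrt{2\mu(D_-)+2\mu(D_+)}\leq m+2\epsilon .
$$
With~\eqref{eq:lower} this yields $2m^2-\epsilon^2\leq(m+2\epsilon)^2$, or
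$(m-5\epsilon)(m+\epsilon)\leq0$. Thus $m\leq5\epsilon$.
\end{proof}

\section{Projections in the Heisenberg group}
\label{sec:heis}

From now on $\gamma=1-1/\sqrt2=(2+\sqrt2)^{-1}$.

\begin{lm}
\label{heis}
Let $x,y$ be unitary operators on $\HH$ which commute with $z=[x,y]$. Then
$$
Q_xQ_y+Q_yQ_x+Q_xQ_z+Q_yQ_z\geq\gamma^2Q_z .
$$
\end{lm}

\begin{proof}
Both $\HH^z$ and its orthogonal complement are invariant under $x$ and $y$, so we
may treat them separately. On $\HH^z$ we have $Q_z=0$, and $x$ commutes with $y$.
There the inequality reads $2Q_xQ_y\geq0$, which holds.

So assume $\HH^z=0$. Then $Q_z=1$ and the left side equals $(Q_x+Q_y)^2$. It
suffices to prove $Q_x+Q_y\geq\gamma$. Write $P_x=1-Q_x$ and $P_y=1-Q_y$, and let
$u\in\HH^x$, $w\in\HH^y$. Since $P_x=P_xx$, $xy=zyx$, and $z$ commutes with $P_x$,
$$
P_xyu=P_xxyu=P_xzyu=zP_xyu .
$$
Thus $P_xyu$ is fixed by $z$, so it is zero. In particular $yu\perp u$. As $y$
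fixes $w$,
$$
2|\la u,w\ra|=|\la u+yu,w\ra|\leq\sqrt2\,\|u\|\,\|w\|,
$$
and therefore $\|u+w\|^2\leq(1+1/\sqrt2)(\|u\|^2+\|w\|^2)$. This says that the
addition map $A\colon\HH^x\oplus\HH^y\to\HH$ has $\|A\|^2\leq1+1/\sqrt2$. Since
$AA^*=P_x+P_y$, we get $Q_x+Q_y=2-AA^*\geq\gamma$.
\end{proof}

\section{Kazhdan constants for $\SL_n(\Z)$}
\label{sec:proof}

\begin{thq}
\label{delta}
Let $n\geq3$. In every representation of $\SL_n(\Z)$ without nonzero invariant
vectors, $\Delta\geq(n-2)\gamma^2$.
\end{thq}

\begin{proof}
Expand $\Delta^2$ and sort the products $Q_{ij}Q_{kl}$ by the number of indices
common to $\{i,j\}$ and $\{k,l\}$.

The products with two common indices add up to
$\sum_{i<j}(Q_{ij}+Q_{ji})^2\geq0$. Each product with no common index is $\geq0$,
because $e_{ij}$ and $e_{kl}$ commute. If there is exactly one common index, it is
the first or the second index in each factor. The four possibilities give
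$$
\sum_{i,j,k\text{ distinct}}
\bigl(Q_{ij}Q_{jk}+Q_{jk}Q_{ij}+Q_{ij}Q_{ik}+Q_{jk}Q_{ik}\bigr),
$$
where the sum is over ordered triples and each product occurs exactly once.
Lemma~\ref{heis}, with $x=e_{ij}$, $y=e_{jk}$ and $z=e_{ik}$, bounds the bracket
below by $\gamma^2Q_{ik}$. For each pair $(i,k)$ there are $n-2$ choices of $j$, so
$$
\Delta^2\geq(n-2)\gamma^2\Delta .
$$

Since $\Delta\geq0$, its spectrum lies in $\{0\}\cup[(n-2)\gamma^2,\infty)$. If $0$
were in the spectrum, it would be isolated and hence an eigenvalue. But a vector
killed by $\Delta$ is killed by every $Q_{ij}$, so it is fixed by the generating
set $E_n$ and must be zero.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $v$ be a unit vector in a representation of $\SL_n(\Z)$ without nonzero
invariant vectors, and let $\epsilon=\max_{g\in E_n}\|gv-v\|$. By
Theorem~\ref{delta} and Lemma~\ref{rel},
$$
(n-2)\gamma^2\leq\la\Delta v,v\ra=\sum_{i\neq j}\|Q_{ij}v\|^2
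\leq25\,n(n-1)\,\epsilon^2 .
$$
For $n\geq3$ we have $n(n-1)\leq(n-2)(n+3)$, so
$$
\epsilon\geq\frac1{5(2+\sqrt2)\sqrt{n+3}}>\frac1{18\sqrt{n+3}} .
$$
The bound passes to the quotient $\SL_n(\F_p)$, whose representations are
representations of $\SL_n(\Z)$ with the same invariant vectors.
\end{proof}

\section{Generalizations to other groups}

The lower bound for $\Delta$ does not depend on the ring. Let $R$ be an associative
ring with $1$, and let $\EL_n(R)$ be the group generated by the subgroups
$X_{ij}=\{e_{ij}(r)\mid r\in R\}$. Let $Q_{ij}$ now project onto the orthogonal
complement of the vectors fixed by all of $X_{ij}$.

\begin{thq}
\label{ring}
Let $n\geq3$. In every representation of $\EL_n(R)$ without nonzero invariant
vectors, $\sum_{i\neq j}Q_{ij}\geq(n-2)\gamma^2$.
\end{thq}

\begin{proof}
Repeat the proof of Lemma~\ref{heis} with the fixed spaces of $X_{ij}$, $X_{jk}$
and $X_{ik}$. Only the orthogonality of $u$ and $yu$ needs comment. Take
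$y=e_{jk}(1)$ and $u$ fixed by $X_{ij}$. The relation
$e_{ij}(r)y=e_{ik}(r)ye_{ij}(r)$ shows, as before, that $(1-Q_{ij})yu$ is fixed by
every $e_{ik}(r)$, and so vanishes. The proof of Theorem~\ref{delta} is unchanged.
\end{proof}

\begin{rem}
Theorem~\ref{ring} shows that the union of the $X_{ij}$ is a Kazhdan set for
$\EL_n(R)$, which is the main step in~\cite{EJ}. Passing to a finite generating set
requires an analogue of Lemma~\ref{rel} for $R$. We do not pursue this, and we do
not reprove the extension to number rings stated as Theorem~B in~\cite{Kas}.
\end{rem}

\end{document}
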